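\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremn}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The length of canonical forms in the Waring Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

In 1851 Sylvester showed that a general binary form of degree $2k-1$ is a sum of $k$ powers of linear forms in exactly one way, \cite{Sy}. In even degree uniqueness fails, and he restored it by prescribing one of the linear forms. The search for such \emph{canonical forms} in more variables has been part of the Waring problem ever since.

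A form of degree $d$ in $n+1$ variables has $N=\binom{n+d}{n}$ coefficients. By the Alexander--Hirschowitz theorem, \cite{AH}, if $d\geq 3$ the shortest decompositions of a general form have $\lceil N/(n+1)\rceil$ terms, with four exceptions. Mella proved that for $d>n>1$ they are unique only for plane quintics, \cite{Me}. Galuppi and Mella completed the classification, \cite{GM}: for $d\geq 3$ uniqueness holds only for binary forms of odd degree, plane quintics and cubic surfaces. General forms of smaller rank were treated by Chiantini, Ottaviani and Vannieuwenhoven, \cite{COV}.

These theorems leave Sylvester's remedy open. One may allow more terms, and then recover uniqueness by imposing conditions on the linear forms. Let us call \emph{canonical form of length $s$} any algebraic family $B$ of sets $\{[l_1],\ldots,[l_s]\}$ such that a general form $f$ can be written
$$f=\lambda_1l_1^d+\ldots+\lambda_sl_s^d,\qquad \lambda_i\in\C,$$
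for exactly one member of $B$. Nothing is assumed on the equations that define $B$. Besides the three cases above, examples are:
\begin{itemize}
\item Sylvester's form in even degree, and the principal axes of a quadric;
\item Reichstein's form for cubics, with about $n^2/4$ terms against a minimum of about $n^2/6$, \cite{Rei}, \cite[Theorem 1.3]{Rez};
\item Reznick's form for cubics, \cite[Theorem 1.4]{Rez};
\item the trivial one, of length $N$, given by a fixed basis of $d$th powers.
\end{itemize}
Let $\can(n,d)$ be the least length of a canonical form. In this language \cite{Me} and \cite{GM} say that, with the known exceptions, $\can(n,d)\neq N/(n+1)$. We determine its order of magnitude in large degree, up to a factor $3$ that does not depend on $n$.

\begin{theoremn}\label{th:1}
Fix $n\geq 1$. Then, as $d\to\infty$,
$$\frac N6-O(d^{n-1}\log d)\ \leq\ \can(n,d)\ \leq\ \frac N2+O(d^{n-1}).$$
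Moreover $\liminf_{d\to\infty}\can(n,d)/N\geq 1/(1+\sqrt{2n})$.
\end{theoremn}

Recall that $N\sim d^n/n!$. So a shortest decomposition saves a factor $n+1$ over a fixed basis, while a canonical one saves asymptotically a factor $6$ at most. The last assertion is the better bound for $n\leq 12$. It shows that for every $n\geq3$ and large $d$ no conditions on the linear forms single out one of the shortest decompositions, whether or not $n+1$ divides $N$.

The linear forms of a canonical form are algebraic functions of the coefficients of $f$. Let $\rad(n,d)$ be the least length of a canonical form for which they can be expressed by radicals. Here we find the exact asymptotics.

\begin{theoremn}\label{th:2}
Fix $n\geq 1$. Then $\lim_{d\to\infty}\rad(n,d)/N=1$.
\end{theoremn}

That is, among canonical forms solvable by radicals the trivial one is asymptotically the shortest. Both lower bounds hold on every polarized variety, see Theorem \ref{th:gen} and Remark \ref{rem:X}.

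The proof in \cite{Me} goes through a tangential projection and the Noether--Fano inequality. It depends on the singularities of a linear system with general double points. For an arbitrary family $B$ the points are not general, and we argue differently. We view the $[l_i]$ as points over a function field and measure them by heights. Uniqueness implies that the differential of each coordinate of each point is a form of degree $d$ vanishing at all the points. If the points move with many parameters we show that they are little ramified, and so these forms have small height. Siegel's lemma and B\'ezout's theorem then show that such points account for only $O(d^{n-1}\log d)$ parameters.

Several ideas are borrowed. The use of differential forms to bound families of finite sets goes back to Mumford, \cite{Mu}, and products of spaces of functions appear in that context in work of Voisin, \cite{Vo}. We bound such products with the linear Kneser theorem of Hou, Leung and Xiang, \cite{HLX}. Following degrees and heights along a chain of base loci is standard in Diophantine approximation, as in \cite{Fa}. The upper bound in Theorem \ref{th:1} is elementary, and is a variant of the induction of Bia{\l}ynicki-Birula and Schinzel, \cite{BS}.

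The paper is arranged as follows. Section \ref{sec:not} contains the definitions and the facts on heights. Section \ref{sec:diff} turns uniqueness into three identities among differentials. Section \ref{sec:ram} bounds the ramification, and is the origin of the constants in both theorems. Section \ref{sec:count} contains the count of points. The theorems are proved in Section \ref{sec:proof}.

\section{Notations and preliminaries}\label{sec:not}

Let $W$ be a complex vector space of forms of degree $d$ on $\P^n$. From now on $N=\dim W$ and $V=W^*$. For a point $p$ let $\xi(p)\in V$ be the evaluation at $p$. It is defined up to a scalar, and an affine chart containing $p$ fixes the scalar. When $W$ is the space of all forms, $V$ is the space of forms of degree $d$ in the dual variables, and $\xi(p)$ is the $d$th power of the linear form $p$.

\begin{definition}
Let $X\subset\P^n$ be an irreducible variety. A {\sl canonical form} of length $s$ for $(X,W)$ is a constructible family $B$ of subsets of $X$ of cardinality $s$, such that a general $f\in V$ lies in the span of $\xi(Z)$ for exactly one $Z\in B$.
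\end{definition}

We are in characteristic zero, so $f\mapsto Z(f)$ is a rational map to the symmetric product of $X$. For the generic $f$, the points of $Z(f)$ generate a finite Galois extension $L$ of $K=\C(V)$. The canonical form is {\sl solvable} if the group of $L/K$ is solvable.

Next we recall heights. Let $F$ be an algebraic closure of $\C(\P^1)$. Each object below is defined over the function field of a smooth projective curve $\Gamma$ covering $\P^1$. Degrees on $\Gamma$ are {\sl normalized} by dividing them by the degree of $\Gamma\to\P^1$.

\begin{definition}
A subspace $U\subset F^N$ extends to a subbundle of $\O_\Gamma^N$. Its {\sl height} $h(U)\geq 0$ is minus the normalized degree of this subbundle. The height of a vector, a point, a form or a matrix is that of the line spanned by its coordinates, and $h(0)=0$.

If $Y\subset\P^n_F$ is irreducible of dimension $k$, its height $h(Y)\geq0$ is the normalized degree of $\O(1)^{k+1}$ on the closure of $Y$ in $\P^n\times\Gamma$.
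\end{definition}

The two definitions agree on points, and varieties defined over $\C$ have height zero. The height of a vector is at most the normalized degree of any effective divisor bounding the poles of its coordinates. For subspaces $U,U'$, a matrix $H$ and a vector $v$ one has
$$h(U^\perp)=h(U),\qquad h(U+U')\leq h(U)+h(U'),\qquad h(Hv)\leq h(H)+h(v).$$
The following absolute Siegel lemma is known, see \cite{RT} and \cite{Ba}. We include a short proof.

\begin{lemma}\label{le:siegel}
For every $\eps>0$, a subspace $U\subset F^N$ has a basis whose heights have sum at most $h(U)+\eps$.
\end{lemma}

\begin{proof}
The normalized Harder--Narasimhan slopes of the bundle of $U$, counted with multiplicity, have sum $-h(U)$. Let $\mathcal E$ be a step of the filtration, with least slope $-\tau$. It is enough to show that $\mathcal E\otimes F$ is spanned by vectors of height less than $\tau+\eps$, for every $\eps>0$.

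On the bundle of lines in $\mathcal E$, let $\Phi$ be the pull back of a point of $\P^1$. The largest slope of $S^j\mathcal E^*$ is $j\tau$, hence $\O(1)-(\tau+\eps)\Phi$ is not pseudoeffective. By \cite[Theorem 0.2]{BDPP} a class that is not pseudoeffective is negative on a covering family of irreducible curves. These curves dominate $\Gamma$, since $\O(1)$ is ample on the fibers. They give a Zariski dense set of $F$-points of height less than $\tau+\eps$.
\end{proof}

Put $D=nd$. To an irreducible $Y\subset\P^n_F$ of dimension $k$ attach the weights
$$a(Y)=\begin{cases}D^{k-1}\deg Y& k\geq 1\\ 0&k=0\end{cases}
\qquad\qquad b(Y)=D^kh(Y).$$
Let $g$ be a form of degree at most $D$, not identically zero on $Y$. As $Y'$ runs over the components of $Y\cap\{g=0\}$ we have
\begin{equation}\label{eq:bezout}
\sum a(Y')\leq a(Y),\qquad \sum b(Y')\leq b(Y)+h(g)\,a(Y).
\end{equation}
The first inequality is B\'ezout's theorem. For the second, note that $g$ defines on $\P^n\times\Gamma$ a divisor numerically equivalent to $\O(\deg g)+h(g)\Phi$, and that $\O(1)$ is nef. Hence $\sum h(Y')\leq (\deg g)\,h(Y)+h(g)\deg Y$.

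Say that a closed set is {\sl cut in $Y$} if it is the zero set on $Y$ of some forms of degree at most $D$.

\begin{lemma}\label{le:chain}
Let $Y$ be irreducible of dimension $k$.
\begin{itemize}
\item[(i)] If $Y'$ is a component of a set cut in $Y$, then $a(Y')\leq a(Y)$.
\item[(ii)] Let $S_1\supset S_2\supset\ldots$ be sets cut in $Y$. The sum of $a(Y')$ over the distinct varieties $Y'$ that are components of some $S_i$ is at most $k\,a(Y)$.
\item[(iii)] Let $p_1,\ldots,p_t\in Y$ have height at least $\eta>0$. Let $g_1,\ldots,g_t$ be forms of degree at most $D$ and height at most $\mu$, with $g_j(p_j)\neq0$ and $g_j(p_i)=0$ for $i<j$. Then
$$t\leq k\,a(Y)+\frac{b(Y)+k\mu\,a(Y)}{\eta}.$$
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $k$. The case $k=0$ is clear.

For (i) and (ii) we may assume that one of the sets is not $Y$. Choose $g$ vanishing on the first such set but not on $Y$. Every component of a set $S_i\neq Y$ is a component of $S_i\cap Y''$, for some component $Y''$ of $Y\cap\{g=0\}$. Apply the induction hypothesis to each $Y''$ and use \eqref{eq:bezout}.

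For (iii) distribute $p_1,\ldots,p_{t-1}$ among the components of $Y\cap\{g_t=0\}$. Induction and \eqref{eq:bezout} give $t-1\leq (k-1)a(Y)+(b(Y)+k\mu\,a(Y))/\eta$, and $a(Y)\geq1$.
\end{proof}

If $A$ and $A'$ are subspaces of a field, $AA'$ denotes the span of the products.

\begin{theorem}[\cite{HLX}]\label{th:kneser}
Let $A,A'$ be nonzero subspaces of a finite separable field extension, and let $\Sigma$ be the subfield $\{x\mid xAA'\subset AA'\}$. Then
$$\dim AA'\geq\dim A+\dim A'-\dim\Sigma,$$
all dimensions being taken over the base field.
\end{theorem}

\section{From uniqueness to differentials}\label{sec:diff}

Fix a canonical form, and let $Z\subset X(L)$ be the set attached to the generic $f$. Let $\P^N$ be the projective closure of $V$, and $\widetilde\P$ its normalization in $L$. Each $p\in Z$ is a rational map from $\widetilde\P$ to $X$, defined in codimension one. Choose general affine coordinates $x_1,\ldots,x_n$ on $\P^n$, over $\C$. Then
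\begin{itemize}
\item the points of $Z$ are in the affine chart, and $x_1$ separates them;
\item no $x_i(p)$ has a pole along any of the finitely many prime divisors of $\widetilde\P$ that lie over the branch locus.
\end{itemize}
We regard $w\in W$ as a polynomial in $x_1,\ldots,x_n$, with gradient $\nabla w$.

The constant vector fields $\partial_v$, $v\in V$, extend to $L$. So every $\varphi\in L$ has a differential $\dd\varphi\in V^*\otimes L=W_L$, and a Hessian $H_\varphi:V_L\to W_L$. For $p\in Z$ put
$$\Theta_p=\langle \dd x_1(p),\ldots,\dd x_n(p)\rangle\subset W_L,\qquad
\Pi_p(w)=\sum_{i=1}^n\frac{\partial w}{\partial x_i}(p)\,\dd x_i(p)\in\Theta_p.$$
Here $\dd x_i(p)$ is the differential of the function $x_i(p)\in L$. Let $I\subset W_L$ be the space of forms vanishing on $Z$. Choose $\lambda_p\in L$ with $f=\sum\lambda_p\xi(p)$.

\begin{proposition}\label{pro:bridge}
Let $p\in Z$, and let $\varphi$ be a coordinate of any point of $Z$. Then
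\begin{gather}
\Theta_p\subset I,\label{eq:van}\\
H_\varphi\,\xi(p)=-\Pi_p(\dd\varphi),\label{eq:hess}\\
w=\sum_{q\in Z}\lambda_q\Pi_q(w)\quad\text{for all } w\in I.\label{eq:id}
\end{gather}
\end{proposition}

\begin{proof}
Let $f\in V$ be general and $p\in Z(f)$. The vector $f+t\xi(p)$ is in the span of $\xi(Z(f))$. By uniqueness $Z(f+t\xi(p))=Z(f)$ for small $t$. Therefore $\langle\dd\varphi,\xi(p)\rangle=0$, that is, the form $\dd\varphi$ vanishes at $p$. This gives \eqref{eq:van}. Differentiating the identity $\langle\dd\varphi,\xi(p)\rangle=0$ gives \eqref{eq:hess}.

For $w\in W$, the differential of $\langle w,f\rangle=\sum\lambda_qw(q)$ is
$$w=\sum w(q)\,\dd\lambda_q+\sum\lambda_q\Pi_q(w).$$
This extends to $W_L$ by linearity, and \eqref{eq:id} follows.
\end{proof}

Now fix a general line $\ell\subset\P^N$. By Bertini's theorem its preimage $\Gamma\subset\widetilde\P$ is a smooth irreducible curve, Galois over $\ell$ with the group of $L/K$. Restrict to $\Gamma$ the $\lambda_p$, the $x_i(p)$, and their first and second derivatives, and keep the same notation. With $\P^1=\ell$, we get points $p\in X(F)$ and subspaces $\Theta_p\subset W_F$. Let $I\subset W_F$ be the space of forms through these points. The identities of Proposition \ref{pro:bridge} still hold, and heights are defined.

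Let $O\subset Z$ be a Galois orbit with $m$ elements, and $p\in O$. The field $K(p)$ gives a cover $\pi:T\to\ell$ of degree $m$. We write $x_i$ for the function $x_i(p)$. The function $x_1$ generates $\C(T)$ over $\C(\ell)$. Let $R$ be the ramification divisor of $\pi$, and $P$ the pull back to $T$ of the hyperplane at infinity of $\P^n$. The divisor $P$ does not meet the fibers over the branch locus.

\begin{definition}
The {\sl height}, {\sl ramification} and {\sl rank} of $O$ are
$$\eta=\frac{\deg P}m=h(p),\qquad\delta=\frac{\deg R}m,\qquad r=\dim\sum_{q\in O}\Theta_q.$$
\end{definition}

If $\eta=0$ then $p$ is constant on a general line, so it is constant and $r=0$. Consider the $\C(\ell)$-linear map
$$\theta:V\otimes\C(\ell)\to\C(T)^n,\qquad\theta(v)=(\partial_vx_1,\ldots,\partial_vx_n).$$
After extending scalars to $F$, its transpose has image $\sum_{q\in O}\Theta_q$. So $\theta$ has rank $r$.

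We need to know the poles of $\theta$. The fields $\partial_v$ are regular on $\P^N$. Away from $R$, a derivative preserves regularity and raises the order of a pole by at most one. Near a point of $T$ with ramification index $e>1$, the cover of $\P^N$ is given by $z^e=\sigma$, where $\sigma$ is a local equation of the branch divisor, transversal to $\ell$. There the $x_i$ are regular, and
\begin{equation}\label{eq:pole}
\theta(v)=(\partial_v\sigma)\,z^{1-e}\gamma+(\text{regular}),
\end{equation}
with $\gamma\in\O_T^n$ independent of $v$. Second derivatives have poles of order at most $2e-1\leq3(e-1)$. So the poles of all first and second derivatives are bounded by $3(P+R)$. For a coordinate $\varphi$ of $p$ this gives
\begin{equation}\label{eq:heights}
h(\dd\varphi),\ h(H_\varphi),\ h(\Theta_p)\ \leq\ 3n(\eta+\delta).
\end{equation}

\section{Numerical conditions for small ramification}\label{sec:ram}

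We keep the orbit $O$ and its notation. The aim is to prove that $\delta/\eta$ is bounded, independently of $d$ and $m$, when $r/m$ is large enough. The first step is that ramification makes every large subsheaf of $\pi_*\O_T$ negative.

\begin{lemma}\label{le:neg}
Let $c\geq0$ be an integer and $\A\subset\pi_*\O_T(cP)$ a subsheaf of rank $\rho m$. Then
$$\frac{\deg\A}m\leq c\eta+\sqrt{\eta\delta}-\frac{\rho^2\delta}2.$$
\end{lemma}

\begin{proof}
Let $\tau_1,\ldots,\tau_m:\Gamma\to T$ be the maps over $\ell$. Degrees on $\Gamma$ are normalized. Take $y\in\Gamma$, and let $z$ be a coordinate at $\tau_i(y)$ in which $\pi$ is $z\mapsto z^e$. There are $e$ indices $j$ with $\tau_j(y)=\tau_i(y)$, and the corresponding functions $z_j=z\circ\tau_j$ are the products of $z_i$ with the $e$th roots of unity.

For $i\neq j$ let $\Delta_{ij}$ be the divisor on $\Gamma$ supported where $\tau_i=\tau_j$, with local equation $z_i-z_j$. Let $c_{ij}$ be its degree. We have $\sum_{j\neq i}\Delta_{ij}=\tau_i^*R$, and the nonzero function $x_1\circ\tau_i-x_1\circ\tau_j$ vanishes on $\Delta_{ij}$. Hence
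\begin{equation}\label{eq:cij}
\sum_{j\neq i}c_{ij}=\delta,\qquad c_{ij}\leq2\eta.
\end{equation}

The pull back of $\A$ to $\Gamma$ embeds in $\bigoplus_i\O_\Gamma(c\,\tau_i^*P)$. Near $y$, the components of a section with the $e$ indices above are the values $Q(z_j)$ of one polynomial $Q$ with holomorphic coefficients. Therefore, if the components with indices in a set $J\not\ni i$ are zero, the $i$th component vanishes on $\sum_{j\in J}\Delta_{ij}$.

Order the indices according to independent random numbers $u_i$, uniform in $[0,1]$. Filter the pull back of $\A$ by the vanishing of the successive components. The nonzero quotients have rank one, and their indices form a set $\mathcal B$ with $\rho m$ elements. Then
$$\deg\A\leq\sum_{i\in\mathcal B}(c\eta-G_i),\qquad\text{where}\quad G_i=\sum_{j:\,u_j<u_i}c_{ij}.$$
Given $u_i$, the variable $G_i$ has mean $u_i\delta$ and variance at most $\frac14\sum_jc_{ij}^2\leq\eta\delta$. Thus $\E|G_i-u_i\delta|\leq\sqrt{\eta\delta}$. On the other hand $\sum_{i\in\mathcal B}u_i$ is at least the sum of the $\rho m$ smallest $u_i$, whose mean is
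$$\frac{\rho m(\rho m+1)}{2(m+1)}\geq\frac{\rho^2m}2.$$
To conclude take expectations in
$$\deg\A\leq mc\eta+\sum_{i=1}^m|G_i-u_i\delta|-\delta\sum_{i\in\mathcal B}u_i.\qedhere$$
\end{proof}

\begin{proposition}\label{pro:ram}
Let $\kappa=5$ or $\kappa>\sqrt{2n}$. There is a constant $C_0=C_0(n,\kappa)$ such that $r\geq\kappa m$ implies $\delta\leq C_0\eta$.
\end{proposition}

\begin{proof}
We may assume $\delta>0$. Let $U_i\subset V\otimes\C(\ell)$ be the common kernel of the first $i-1$ components of $\theta$. Let $A_i\subset\C(T)$ be the image of $U_i$ under the $i$th component, and write $\dim A_i=\rho_im$. Then $\sum\rho_i=r/m$. Discard the components of $\theta$ with $A_i=0$, which does not change the other $A_i$. Number the remaining components $1,\ldots,\nu$. For $J\subset\{1,\ldots,\nu\}$ put
$$\rho_J=\min\Big\{1,\sum_{i\in J}\rho_i\Big\}.$$
Fix an integer $t\geq1$. We claim that for $0\leq j\leq\nu$
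\begin{equation}\label{eq:key}
\binom\nu j^{-1}\sum_{|J|=j}\rho_J^2\ \leq\ \frac{2j}\nu+\eps_0,\qquad
\eps_0=\frac{2n}t+2(2n+t)\frac\eta\delta+2\sqrt{\frac\eta\delta}.
\end{equation}

The case $j=0$ is trivial, so let $j\geq 1$. Let $\G\subset\bigwedge^j\C(T)^\nu$ be the $\O_\ell$-module generated by the elements
$$x_1^k\,\theta(v_1)\wedge\ldots\wedge\theta(v_j),\qquad 0\leq k\leq t,\quad v_i\in V.$$
Here the exterior power is taken over $\C(T)$, and $x_1$ is the generator of Section \ref{sec:diff}. The sheaf $\G$ is globally generated, so $\deg\G\geq0$. Away from $R$ its sections have poles bounded by $cP$, where $c=2n+t$. At a point of $R$, by \eqref{eq:pole}, they lie in
$$\textstyle\bigwedge^j\O_T^\nu+z^{1-e}\,\gamma\wedge\bigwedge^{j-1}\O_T^\nu.$$
The quotient of this module by $\bigwedge^j\O_T^\nu$ has length at most $(e-1)\binom{\nu-1}{j-1}$. Let $\G'\subset\G$ consist of the sections with all coordinates in $\pi_*\O_T(cP)$. Then
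\begin{equation}\label{eq:degG}
\deg\G'\geq-\binom{\nu-1}{j-1}m\delta.
\end{equation}

The coordinates are indexed by the sets $J$ with $j$ elements. Order them lexicographically and filter $\G'$ by their successive vanishing. The quotients are subsheaves $\A_J\subset\pi_*\O_T(cP)$. Let $J=\{i_1<\ldots<i_j\}$ and $v_k\in U_{i_k}$. The coordinates of $\theta(v_1)\wedge\ldots\wedge\theta(v_j)$ before $J$ vanish, and the coordinate $J$ is a triangular determinant. So the generic fiber of $\A_J$ contains $E_j$, where
$$E_0=\langle1,x_1,\ldots,x_1^t\rangle,\qquad E_k=E_{k-1}A_{i_k}.$$

Suppose $E_j\neq\C(T)$. Then no $E_k$ is $\C(T)$, and each $E_k$ contains a nonzero multiple of $E_0$. Now $E_0$ spans $\C(T)$ over any intermediate field over which $\C(T)$ has degree at most $t$. So the field stabilizing $E_k$ has dimension less than $m/t$, and Theorem \ref{th:kneser} gives
$$\dim E_k\geq\dim E_{k-1}+\dim A_{i_k}-m/t.$$
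Whether or not $E_j=\C(T)$, it follows that $\A_J$ has rank at least $(\rho_J-n/t)m$. By Lemma \ref{le:neg}
$$\frac{\deg\A_J}m\leq c\eta+\sqrt{\eta\delta}-\frac\delta2\Big(\rho_J^2-\frac{2n}t\Big).$$
Summing over $J$ and comparing with \eqref{eq:degG} proves \eqref{eq:key}.

We can make $\eps_0$ as small as we wish by taking first $t$ and then $\delta/\eta$ large. So it is enough to bound $\eps_0$ below by a positive constant depending on $n$ and $\kappa$.

For $j=1$, inequality \eqref{eq:key} gives $\sum\rho_i^2\leq2+n\eps_0$, hence $\kappa^2\leq2n+n^2\eps_0$. This settles the case $\kappa>\sqrt{2n}$.

For $\kappa=5$ choose $J$ at random, including each index independently with probability $1/4$. By \eqref{eq:key} we have $\E\rho_J^2\leq\frac12+\eps_0$. On the other hand $\rho_J\geq1-\prod_{i\in J}(1-\rho_i)$, so
$$\E\rho_J\geq1-\prod_i\Big(1-\frac{\rho_i}4\Big)\geq1-\exp(-5/4)>0.71.$$
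Since $0.71^2>0.504$ we get $\eps_0>0.004$.
\end{proof}

When the group is solvable any positive bound on $r/m$ suffices. The reason is that the cover has few branch points.

\begin{proposition}\label{pro:solv}
Let $\kappa>0$. There is a constant $C_0=C_0(n,\kappa)$ such that, for a solvable canonical form, $r\geq\kappa m$ implies $\delta\leq C_0\eta$.
\end{proposition}

\begin{proof}
Let $\beta$ be the number of branch points of $\pi$. Some component of $\theta$ has rank at least $\kappa m/n$. The image of $V\otimes\O_\ell$ under this component has degree at least zero. At each branch point impose on the sections $v$ of $V\otimes\O_\ell$ the single linear condition $\partial_v\sigma=0$. By \eqref{eq:pole} the image of the resulting subsheaf lies in $\pi_*\O_T(2P)$, and its degree is at least $-\beta$. Lemma \ref{le:neg} yields
\begin{equation}\label{eq:beta}
\frac{\kappa^2}{2n^2}\,\delta\leq\frac\beta m+2\eta+\sqrt{\eta\delta}.
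\end{equation}

Fix an integer $t>4n^2/\kappa^2$. If the local monodromy at a branch point moves more than $t$ sheets, that point contributes more than $t/2$ to $\deg R$. So there are at most $2m\delta/t$ such points.

To count the others, let $G_t$ be the subgroup of the monodromy group generated by the elements that move at most $t$ sheets. We claim that an orbit $\Omega$ of $G_t$ has at most $2t$ elements. Assume $|\Omega|>1$ and take a system of maximal proper blocks. The action on the blocks is primitive and solvable, hence it is by affine transformations of a finite vector space. Some generator acts nontrivially, so it moves at least half of the blocks. Thus $|\Omega|/2\leq t$.

The contribution of the remaining branch points to $\deg R=\sum_{i\neq j}c_{ij}$ comes from pairs $i,j$ in the same orbit of $G_t$. By \eqref{eq:cij} it is at most $4tm\eta$. Therefore $\beta/m\leq2\delta/t+4t\eta$, and \eqref{eq:beta} becomes
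$$\Big(\frac{\kappa^2}{2n^2}-\frac2t\Big)\delta\leq(4t+2)\eta+\sqrt{\eta\delta}.$$
The coefficient on the left is positive, so $\delta/\eta$ is bounded.
\end{proof}

\section{Linear systems of small height}\label{sec:count}

In this section no canonical form is involved. Fix an integer $C\geq1$. The symbol $\ll$ denotes an inequality up to a factor that depends only on $n$ and $C$. For $Y\subset\P^n_F$ irreducible and $\eta>0$ put
$$c(Y,\eta)=a(Y)+\frac{b(Y)}\eta.$$
Let $\psi(x)=x\log(2+x)$. This function is increasing and superadditive on $x\geq0$, and $\psi(tx)\leq t^2\psi(x)$ for $t\geq1$.

\begin{lemma}\label{le:single}
Let $Y$ be irreducible of positive dimension, $\eta>0$, and $H:V_F\to W_F$ a linear map with $h(H)\leq C\eta$. Let $p_j\in Y$, $j\in J$, be points of heights $\eta_j\geq\eta$. Assume that
\begin{itemize}
\item the vectors $u_j=H\xi(p_j)$ are linearly independent;
\item $u_j$ lies in a subspace $\Theta_j\subset W_F$ with $\dim\Theta_j\leq n$ and $h(\Theta_j)\leq C\eta_j$.
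\end{itemize}
Then $|J|\ll\psi(c(Y,\eta))$.
\end{lemma}

\begin{proof}
Write $c=c(Y,\eta)\geq1$. For $v\in V_F$ let $g_v$ be the form of degree $d$ given by $g_v(y)=\langle H\xi(y),v\rangle$. It has height at most $C\eta+h(v)$.

\smallskip
\emph{Step 1. For $\eta'\geq\eta$, the set $J'=\{j\mid\eta'\leq\eta_j<2\eta'\}$ satisfies $|J'|\ll c$.}

We select indices of $J'$ one at a time. Suppose that $t\geq0$ have been selected, and let $\Theta$ be the sum of their spaces $\Theta_j$. Then $\dim\Theta\leq nt$ and $h(\Theta)\leq2Ct\eta'$. By Lemma \ref{le:siegel}, $\Theta^\perp\subset V_F$ has a basis in which at most $2Ct$ vectors have height greater than $\eta'$. The annihilator of the other basis vectors has dimension at most $(n+2C)t$.

If $|J'|>(n+2C)t$, this annihilator misses some $u_j$ with $j\in J'$. So there is a form $g_v$ of height at most $(C+1)\eta'$ that vanishes at the selected points but not at $p_j$. Select $j$ and continue. When the process stops we have $|J'|\leq(n+2C)t$, and $t\ll c$ by Lemma \ref{le:chain}(iii).

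\smallskip
By Step 1 the number of indices with $\eta_j\leq2nCc\eta$ is $\ll\psi(c)$. Call the other indices \emph{high}. For $Y'\subset Y$ let $A(Y')\subset W_F$ be the span of $H\xi(Y')$. Call an irreducible $Y'$ \emph{thin} if it has positive dimension, is a component of a set cut in $Y$, and
$$\dim A(Y')\leq(n+4nC)\,a(Y').$$

\smallskip
\emph{Step 2. If $j$ is high then $p_j$ lies on a thin variety $Y_j$.}

Assume the contrary. Choose a basis $v_1,\ldots,v_e$ of $\Theta_j^\perp$, ordered by increasing height, with $\sum h(v_i)\leq2C\eta_j$. Then
\begin{equation}\label{eq:vi}
h(v_i)\leq\frac{2C\eta_j}{e-i+1}.
\end{equation}
Let $S_i=Y\cap\{g_{v_1}=\ldots=g_{v_i}=0\}$. All these sets contain $p_j$. Choose components $Y^i$ of $S_i$, starting from the last one, so that
$$p_j\in Y^e\subset Y^{e-1}\subset\ldots\subset Y^0=Y.$$
Since $A(Y^e)\subset\Theta_j$ and $Y^e$ is not thin, $Y^e=\{p_j\}$.

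At most $n$ of the inclusions are strict. If $Y^i\neq Y^{i-1}$, then $g_{v_i}$ is not identically zero on $Y^{i-1}$, and $Y^i$ is a component of its zero set there. The space $A(Y^{i-1})$ is annihilated by $v_1,\ldots,v_{i-1}$, so its dimension is at most $n+e-i+1$. As $Y^{i-1}$ is not thin, we get $e-i+1\geq4nC\,a(Y^{i-1})$. By \eqref{eq:bezout}, \eqref{eq:vi} and Lemma \ref{le:chain}(i)
$$b(Y^i)\leq b(Y^{i-1})+C\eta\,a(Y)+\frac{\eta_j}{2n}.$$
Summing up, $\eta_j=b(Y^e)\leq b(Y)+nC\eta\,a(Y)+\eta_j/2$. Hence $\eta_j\leq2nCc\eta$, a contradiction.

\smallskip
\emph{Step 3. The number of high indices is $\ll a(Y)$.}

For a subspace $A\subset W_F$, the set $S(A)=\{y\in Y\mid H\xi(y)\in A\}$ is cut in $Y$. Start with $A=0$ and run through the high indices. Whenever $A(Y_j)\not\subset A$, replace $A$ by $A+A(Y_j)$, and choose a component $Y_j'$ of the new $S(A)$ that contains $Y_j$.

The variety $Y_j'$ is not contained in the previous $S(A)$, so the $Y_j'$ are distinct. Furthermore $Y_j$ is a component of a set cut in $Y_j'$, so $a(Y_j)\leq a(Y_j')$. The sets $S(A)$ form a chain. By Lemma \ref{le:chain}(ii) the final space satisfies
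$$\dim A\leq(n+4nC)\sum a(Y_j')\leq n(n+4nC)\,a(Y).$$
This space contains the independent vectors $u_j$ for all high $j$.
\end{proof}

We now let the linear map vary with the point.

\begin{theorem}\label{th:count}
Let $X\subset\P^n$ be an irreducible variety defined over $\C$. For $j=1,\ldots,M$ let $p_j\in X(F)$ be a point of the affine chart, of height $\eta_j>0$. Let $w_j\in W_F$, and let $H_j:V_F\to W_F$ and $\theta_j:F^n\to W_F$ be linear maps. Denote by $\Theta_j$ the image of $\theta_j$. Assume that, for all $i$ and $j$,
\begin{itemize}
\item[(a)] $w_j$, $H_j$ and $\Theta_j$ have height at most $C\eta_j$;
\item[(b)] $H_i\,\xi(p_j)=\theta_j(\nabla w_i(p_j))$;
\item[(c)] $H_j\,\xi(p_j)\notin\Theta_1+\ldots+\Theta_{j-1}$.
\end{itemize}
Assume also that the points $p_j$ are distinct. Then $M\ll\psi(a(X))$.
\end{theorem}

\begin{proof}
Let $Y\subset\P^n_F$ be irreducible, $\eta>0$, and $J$ a nonempty set of indices such that $p_j\in Y$ and $\eta_j\geq\eta$ for $j\in J$. We prove by induction on $\dim Y$ that
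$$|J|\ll\psi(c(Y,\eta)).$$
The theorem is the case $Y=X$, since $b(X)=0$. If $Y$ is a point, then $|J|=1$ and $c(Y,\eta)\geq1$.

Let $\dim Y>0$. Regard the gradients $\nabla w_j$ as vectors over the function field $F(Y)$. Run through $J$ by increasing $\eta_j$, and keep an index when its gradient is independent of those already kept. Let $i_1,\ldots,i_\nu$ be the indices kept, so that $\nu\leq n$. By (b) and (c) no $\nabla w_j$ is zero on $Y$. Hence $J$ is a union of sets $J_1,\ldots,J_\nu$ such that, for $j\in J_k$,
$$\eta_j\geq\eta_{i_k},\qquad\nabla w_j\in\langle\nabla w_{i_1},\ldots,\nabla w_{i_k}\rangle_{F(Y)}.$$

Fix $k$ and put $\eta'=\eta_{i_k}\geq\eta$. Choose a $k\times k$ minor $g$ of $(\nabla w_{i_1},\ldots,\nabla w_{i_k})$ that is not identically zero on $Y$. It has degree at most $D$ and height at most $nC\eta'$. By \eqref{eq:bezout} the components $Y'$ of $Y\cap\{g=0\}$ satisfy
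$$\sum c(Y',\eta')\leq(1+nC)\,c(Y,\eta).$$
By induction, the number of $j\in J_k$ with $g(p_j)=0$ is $\ll\psi(c(Y,\eta))$.

Let $j\in J_k$ with $g(p_j)\neq0$. By Cramer's rule $\nabla w_j(p_j)$ is a combination of $\nabla w_{i_1}(p_j),\ldots,\nabla w_{i_k}(p_j)$. By (b) and (c) there is an $i\in\{i_1,\ldots,i_k\}$ with
$$H_i\,\xi(p_j)\in\Theta_j\setminus(\Theta_1+\ldots+\Theta_{j-1}).$$
For fixed $i$, the vectors $H_i\xi(p_j)$ with this property are linearly independent. Moreover $h(H_i)\leq C\eta'$. By Lemma \ref{le:single} their number is $\ll\psi(c(Y,\eta'))\leq\psi(c(Y,\eta))$. There are at most $n^2$ pairs $(k,i)$, and this concludes the induction.
\end{proof}

\section{Proof of Theorems \ref{th:1} and \ref{th:2}}\label{sec:proof}

All the lower bounds come from the following statement.

\begin{theorem}\label{th:gen}
Let $X\subset\P^n$ be irreducible of dimension $k\geq1$, and let $W$ be a space of forms of degree $d$. Consider a canonical form of length $s$ for $(X,W)$. Assume that either
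\begin{itemize}
\item $\kappa=5$, or
\item $\kappa>\sqrt{2n}$, or
\item $\kappa>0$ and the canonical form is solvable.
\end{itemize}
Then, for a constant $C_1$ depending only on $n$ and $\kappa$,
$$\dim W\leq(1+\kappa)s+C_1\,\psi\big((nd)^{k-1}\deg X\big).$$
\end{theorem}

\begin{proof}
We work over $F$, with the notation of Section \ref{sec:diff}. Let $Z'\subset Z$ be the union of the orbits with $r\geq\kappa m$, and put $\Theta''=\sum_{p\notin Z'}\Theta_p$. Then $\dim\Theta''\leq\kappa s$.

The points $p\in Z'$ have positive height. By Propositions \ref{pro:ram} and \ref{pro:solv}, together with \eqref{eq:heights}, there is an integer $C=C(n,\kappa)$ such that
\begin{equation}\label{eq:small}
h(\dd\varphi),\ h(H_\varphi),\ h(\Theta_p)\ \leq\ C\,h(p)
\end{equation}
for every $p\in Z'$ and every coordinate $\varphi$ of $p$.

Choose a sequence $(p_1,\varphi_1),\ldots,(p_M,\varphi_M)$, as long as possible, such that
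\begin{itemize}
\item $p_j\in Z'$, and $\varphi_j$ is a coordinate of a point of $Z'$ of height at most $h(p_j)$;
\item $\Pi_{p_j}(\dd\varphi_j)\notin\Theta_{p_1}+\ldots+\Theta_{p_{j-1}}$.
\end{itemize}
The $p_j$ are distinct, because $\Pi_p$ takes values in $\Theta_p$. Put $w_j=\dd\varphi_j$ and $H_j=-H_{\varphi_j}$, and let $\theta_j$ send the $i$th basis vector to $\dd x_i(p_j)$. By \eqref{eq:small} and \eqref{eq:hess} the hypotheses of Theorem \ref{th:count} hold. Thus $M\ll\psi(a(X))$.

Let $\Theta'=\sum_j\Theta_{p_j}$. For $p\in Z'$ let $E_p$ be the sum of the $\Theta_q$ with $q\in Z'$ and $h(q)\leq h(p)$. The spaces $E_p$ form a chain, and $\Theta_p\subset E_p\subset I$ by \eqref{eq:van}. The sequence cannot be extended, so
$$\Pi_p(E_p)\subset\Theta'\qquad\text{for all }p\in Z'.$$
Choose projections $e_p$ of $I$ onto $E_p$, and consider the endomorphism of $I$
$$\mathcal N=\sum_{p\in Z'}\lambda_p\,\Pi_p\circ(1-e_p).$$
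The term of index $p$ kills $E_p$ and has image in $E_p$. So $\mathcal N$ maps $I$ into the largest member of the chain, each member into the next smaller one, and the smallest to zero. Hence $\mathcal N$ is nilpotent and $1-\mathcal N$ is surjective. By \eqref{eq:id}
$$1-\mathcal N=\sum_{p\in Z'}\lambda_p\,\Pi_p\circ e_p+\sum_{p\notin Z'}\lambda_p\Pi_p,$$
and the right hand side takes values in $\Theta'+\Theta''$. Therefore
$$\dim W-s\leq\dim I\leq nM+\kappa s.\qedhere$$
\end{proof}

From now on $X=\P^n$ and $W$ is the space of all forms of degree $d$.

\begin{lemma}\label{le:upper}
There is a canonical form of length at most $\frac12N+\frac12\binom{n+d-1}{n-1}$.
\end{lemma}

\begin{proof}
For $\alpha=(\alpha_2,\ldots,\alpha_n)\in\mathbb N^{n-1}$ with $|\alpha|\leq d$, put $e_\alpha=d-|\alpha|$. Let $L_\alpha$ be the affine line $(x_2,\ldots,x_n)=\alpha$, and let
$$W_\alpha=\prod_{i=2}^n\binom{x_i}{\alpha_i}\cdot\C[x_1]_{\leq e_\alpha}.$$
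Then $W=\bigoplus W_\alpha$. The space $W_\alpha$ restricts isomorphically to the polynomials of degree at most $e_\alpha$ on $L_\alpha$. It vanishes on every other line $L_{\alpha'}$ with $|\alpha'|\leq|\alpha|$.

Let $B$ consist of the sets with $\lceil(e_\alpha+1)/2\rceil$ points on each $L_\alpha$, one of them prescribed when $e_\alpha$ is even. Given a general $f$, determine the points and their coefficients by decreasing $|\alpha|$. At the step $\alpha$, subtract from $f|_{W_\alpha}$ the contribution of the lines with $|\alpha'|>|\alpha|$. This contribution does not depend on $f|_{W_\alpha}$, so the remainder is a general binary form of degree $e_\alpha$. By Sylvester's theorem, \cite{Sy}, it has exactly one decomposition of the required type on $L_\alpha$. The length is at most $\sum_\alpha(e_\alpha+2)/2$, which is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
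The upper bound is Lemma \ref{le:upper}. For $X=\P^n$ the last term in Theorem \ref{th:gen} is $O(d^{n-1}\log d)=o(N)$. The choice $\kappa=5$ gives the first lower bound. Every $\kappa>\sqrt{2n}$ gives $\liminf\can(n,d)/N\geq1/(1+\kappa)$, and the second bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
A fixed basis of $d$th powers shows that $\rad(n,d)\leq N$. If the linear forms can be expressed by radicals, then the canonical form is solvable. So Theorem \ref{th:gen} gives $\liminf\rad(n,d)/N\geq1/(1+\kappa)$ for every $\kappa>0$.
\end{proof}

\begin{remark}\label{rem:X}
Let $X$ be any irreducible projective variety of dimension $k\geq1$. For large $d$ choose $W$ mapping isomorphically onto $H^0(X,\O_X(d))$, so that $\dim W$ has order $d^k$. By Theorem \ref{th:gen} every canonical form has length at least $(\frac16-o(1))\dim W$, and every solvable one has length at least $(1-o(1))\dim W$. This applies for instance to partially symmetric tensors of multidegree $(d,\ldots,d)$.
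\end{remark}

\begin{remark}
We expect that $\can(n,d)/N$ tends to $1/2$ for every $n$, but we have not proved it. For $n=2$ Theorem \ref{th:1} adds nothing to the count of parameters, although Theorem \ref{th:2} does. The method needs $d$ large with respect to $n$, and Reichstein's cubics show that some such restriction is necessary. It also needs the coefficients $\lambda_i$ to be unconstrained, since this is what gives \eqref{eq:van}.
\end{remark}

\end{document}
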